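\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Lomom}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\vwA}{\overline{\mathfrak{A}}}
\newcommand{\vwE}{\overline{\mathfrak{E}}}

\begin{document}

\title[Scott spectral gaps for linear orderings]{A Short Proof that Scott Spectral Gaps are Bounded for Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonzalez and Harrison-Trainor proved that every satisfiable $\Pi_\alpha$ sentence of linear orders has a model with a $\Pi_{\alpha+4}$ Scott sentence. We give a short proof that also lowers the bound to $\Pi_{\alpha+3}$, and to $\Pi_{\alpha+2}$ when $\alpha \geq 2$ is a successor. The last bound is optimal at every successor ordinal covered by their lower bound. The model comes from ordinary type omitting, with no reference to the order. We use only one property of it: two of its back-and-forth relations are simply definable.
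\end{abstract}

\maketitle

\section{Introduction}

Take a class of countable structures, such as a class of graphs or of linear orders, axiomatized by a sentence of the logic $\Lomom$, which permits countable conjunctions and disjunctions. One can ask how hard it is to describe the class, and how hard it is to describe a single member up to isomorphism. This paper concerns the fact that for linear orders, some member is always nearly as easy to describe as the class.

Descriptions are measured by quantifier alternations. The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier-free ones. For a countable ordinal $\alpha \geq 1$:
\begin{itemize}
\item the $\Sigma_\alpha$ formulas are the countable disjunctions $\bigvee_i \exists \bar{y}_i\, \psi_i$ with each $\psi_i$ in $\Pi_{\beta_i}$ for some $\beta_i<\alpha$;
\item the $\Pi_\alpha$ formulas are the countable conjunctions $\bigwedge_i \forall \bar{y}_i\, \psi_i$ with each $\psi_i$ in $\Sigma_{\beta_i}$ for some $\beta_i<\alpha$.
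\end{itemize}
By a theorem of Scott \cite{Sco65}, each countable structure is the only countable model of some sentence, called a \emph{Scott sentence}. Following Montalb\'an \cite{Mon15}, its \emph{Scott rank} is the least $\alpha$ for which this sentence can be taken to be $\Pi_{\alpha+1}$.

In general a simple class need not have a simple member. Harrison-Trainor \cite{HT18} found, for each countable $\beta$, a satisfiable $\Pi_2$ sentence with no model of Scott rank below $\beta$. Gonzalez and Harrison-Trainor asked what happens for \emph{sentences of linear orders}, that is, sentences in the language $\{\leq\}$ that imply the axioms of linear orders.\footnote{Our references to \cite{GHT} use the numbering of its November 2024 version.}

\begin{question}[{\cite[Question 1.4]{GHT}}]\label{q:gap}
Given $\alpha$, what is the least $\beta$, if there is one, such that every satisfiable $\Pi_\alpha$ sentence of linear orders has a model of Scott rank at most $\beta$?
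\end{question}

\noindent Their main theorem is that $\beta$ exists.

\begin{theorem}[{Gonzalez and Harrison-Trainor \cite[Theorem 1.5]{GHT}}]\label{thm:GHT}
Every satisfiable $\Pi_\alpha$ sentence of linear orders has a model with a $\Pi_{\alpha+4}$ Scott sentence, and so of Scott rank at most $\alpha+3$.
\end{theorem}

Harrison-Trainor and Kim \cite{HTK} adapted the method to trees. Gonzalez, Harrison-Trainor, and Montalb\'an \cite{GHTM} have since shown that Boolean algebras admit no such bound, and they report an independent proof of this by Batzoglou. For linear orders we know of no other proof of Theorem \ref{thm:GHT} and no improvement of it. We prove:

\begin{theorem}\label{thm:main}
Let $\alpha \geq 1$ be a countable ordinal. Every satisfiable $\Pi_{\alpha+1}$ sentence of linear orders has a model with a $\Pi_{\alpha+3}$ Scott sentence, and so of Scott rank at most $\alpha+2$.
\end{theorem}

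\noindent Since $\Pi_\alpha$ sentences are $\Pi_{\alpha+1}$, this gives Theorem \ref{thm:GHT} with one level to spare, and with two to spare at successor ordinals $\geq 2$. It also implies the stronger form of Theorem \ref{thm:GHT} proved in \cite{GHT}, which concerns the wider class of $\E_\alpha$ sentences (Corollary \ref{cor:E}).

\medskip

The argument in \cite{GHT} is a Henkin construction that repeatedly exchanges intervals of the order for other orders. Supporting these exchanges takes a new hierarchy of formulas, a theorem splitting such formulas over intervals, and specially closed fragments. The verification then sorts sentences into those that force unity and those that force splitting, treats the ways in which two intervals can overlap, and applies a theorem of Lindenbaum and Tarski on initial segments.

We need none of these ingredients. Our proof has two independent halves.
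\begin{enumerate}
\item Every satisfiable $\Pi_{\alpha+1}$ sentence has a model in which the back-and-forth relations $\leq_\alpha$ and $\leq_{\alpha+1}$ are $\Sigma_\alpha$-definable. This is a routine use of type omitting and has nothing to do with orders.
\item In any countable linear order with this property, tuples related by $\leq_{\alpha+1}$ are automorphic.
\end{enumerate}
The idea behind (2) is as follows. Suppose that $a<b$ and $a \leq_{\alpha+1} b$. Each tuple between $a$ and $b$ then has look-alikes to the left of $a$. The set of look-alikes is $\Sigma_\alpha$-definable from the tuple, and since the two lie on opposite sides of $a$, the tuple can be removed from the definition. What remains is a formula isolating its type. From this we get a $\mathbb{Z}$-indexed row of adjacent copies of $[a,b)$, and shifting the row sends $a$ to $b$.

Several ideas here come from earlier work. The plan of taking a generic model, comparing disjoint intervals, and absorbing an interval into a row of its copies is that of \cite{GHT}. The tools for (1) are Montalb\'an's type-omitting lemma \cite{Mon15} and the model-theoretic forcing of Robinson \cite{Rob71} and Keisler \cite{Kei73}; we include the proofs. What we believe to be new is statement (2) and the reduction of the theorem to it.

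\medskip

Theorem \ref{thm:main} also answers Question \ref{q:gap} at most ordinals. Let $\alpha = n$ or $\alpha = \lambda+n$, where $\lambda$ is a limit ordinal and $4 \leq n<\omega$. By \cite[Theorem 1.8]{GHT}, some satisfiable $\Pi_\alpha$ sentence of linear orders has no model with a $\Sigma_{\alpha+2}$ Scott sentence. Our upper bound at such $\alpha$ is $\Pi_{\alpha+2}$, so the two bounds meet.

\begin{corollary}
For these $\alpha$, the answer to Question \ref{q:gap} is $\beta=\alpha+1$.
\end{corollary}

\noindent At a limit ordinal $\lambda$, the lower bound $\lambda+1$ is due to Gonzalez, Harrison-Trainor, and Ho \cite{GHTH}, while our upper bound is $\lambda+2$. We leave this case open.

\begin{question}
For $\lambda$ a countable limit ordinal, must a satisfiable $\Pi_\lambda$ sentence of linear orders have a model with a $\Pi_{\lambda+2}$ Scott sentence?
\end{question}

Section \ref{sec:bf} recalls the standard facts that we quote. Section \ref{sec:cut} contains a lemma on removing parameters in a linear order, and Section \ref{sec:omit} contains the type-omitting argument. We prove Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:E}, on which nothing else depends, extends it to $\E_\alpha$ sentences.

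\section{Formulas and back-and-forth relations}\label{sec:bf}

Structures are countable and nonempty; by the L\"owenheim--Skolem theorem for $\Lomom$, this does not affect satisfiability. Languages are finite and consist of relation symbols, including equality, and possibly constants. \emph{Definable} means definable without parameters unless we say otherwise.

We identify logically equivalent formulas. Thus, for $\alpha \geq 1$, the class $\Sigma_\alpha$ contains $\Sigma_\beta$ and $\Pi_\beta$ for all $\beta<\alpha$, and it is closed under countable disjunction, finite conjunction, and existential quantification. The $\Pi_\alpha$ formulas are the negations of the $\Sigma_\alpha$ formulas.

We only ever compare tuples from the same structure.

\begin{definition}\label{def:bf}
Let $\bar{a}$ and $\bar{b}$ be tuples of the same length in $\mc{A}$.
\begin{itemize}
\item $\bar{a} \leq_0 \bar{b}$ means that they satisfy the same atomic formulas.
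\item For $\alpha>0$, $\bar{a} \leq_\alpha \bar{b}$ means that for all $\beta<\alpha$ and all $\bar{d}$, some $\bar{c}$ has $\bar{b}\bar{d} \leq_\beta \bar{a}\bar{c}$.
\end{itemize}
If $\bar{a} \leq_\alpha \bar{b}$ and $\bar{b} \leq_\alpha \bar{a}$, we write $\bar{a} \equiv_\alpha \bar{b}$.
\end{definition}

\begin{theorem}[Karp \cite{Kar65}; see {\cite[Chapter 15]{AK00}}]\label{thm:Karp}
For $\alpha \geq 1$, we have $\bar{a} \leq_\alpha \bar{b}$ if and only if $\bar{b}$ satisfies all the $\Pi_\alpha$ formulas that $\bar{a}$ does. Equivalently, $\bar{a}$ satisfies all the $\Sigma_\alpha$ formulas that $\bar{b}$ does.
\end{theorem}

\noindent We use this theorem freely, along with two consequences. First, $\bar{a} \leq_{\alpha+1} \bar{b}$ implies $\bar{a} \equiv_\alpha \bar{b}$. Second, each \emph{cone} $\{\bar{b} : \bar{a} \leq_\alpha \bar{b}\}$ is $\Pi_\alpha$-definable in $\mc{A}$. To see the latter, choose for each of the countably many tuples outside the cone a $\Pi_\alpha$ formula false of it and true of $\bar{a}$, and take the conjunction.

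\begin{theorem}[{Montalb\'an \cite[Theorem 1.1]{Mon15}}]\label{thm:Mon}
For $\gamma \geq 1$, a structure has a $\Pi_{\gamma+1}$ Scott sentence if and only if the automorphism orbit of each tuple is $\Sigma_\gamma$-definable.
\end{theorem}

\noindent We need only the easy direction, from orbits to Scott sentences.

\section{Linear orders and cutting at a point}\label{sec:cut}

In a linear order, parameters to the right of a point are of no help in defining a set to its left. The device in the proof, which replaces quantification over a fixed piece of the order by a countable connective, also appears in the proof of \cite[Proposition 3.3]{GHT}.

\begin{lemma}\label{lem:cut}
Let $\mc{L}$ be a linear order, possibly with constants, let $a \in \mc{L}$, and let $\alpha \geq 1$. Suppose that $X \subseteq (-\infty,a)^n$ is $\Sigma_\alpha$-definable with parameters from $[a,\infty)$. Then there is a $\Sigma_\alpha$ formula $\rho(\bar{x},z)$ without parameters such that $X=\{\bar{u} : \mc{L} \models \rho(\bar{u},a)\}$.
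\end{lemma}

\begin{proof}
Write $\bar{x}<a$ to mean that every entry of $\bar{x}$ is below $a$. We show by induction on $\beta$ that each $\Sigma_\beta$ or $\Pi_\beta$ formula with parameters from $[a,\infty)$ agrees, on tuples $\bar{x}<a$, with a formula of the same class whose only parameter is $a$. The lemma follows by conjoining $\bar{x}<a$.

An atomic formula that mentions a parameter has the same truth value for all $\bar{x}<a$, so it can be replaced by that value. This settles $\beta=0$.

For $\beta>0$, consider a disjunct $\exists \bar{y}\,\psi(\bar{x},\bar{y})$ of a $\Sigma_\beta$ formula. It is equivalent in $\mc{L}$ to the countable disjunction of all the formulas
\[ \exists \bar{w}\, \big( \bar{w}<a \wedge \psi(\bar{x},\bar{w},\bar{b}) \big), \]
where $\bar{w}$ is a subtuple of $\bar{y}$ and elements $\bar{b}$ of $[a,\infty)$ are substituted for the other variables of $\bar{y}$. Apply the induction hypothesis to each $\psi(\bar{x},\bar{w},\bar{b})$. The $\Pi_\beta$ case follows by negation.
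\end{proof}

\section{The Type-Omitting Machinery}\label{sec:omit}

In this section the language is any finite relational language, and $\alpha \geq 1$. Call a $\Sigma_\alpha$ formula $\sigma(x_1,\ldots,x_n)$ \emph{dense in} $\mc{A}$ if every nonempty $\Sigma_\alpha$-definable subset of $\mc{A}^n$ contains a tuple satisfying $\sigma$. The next lemma is Montalb\'an's type-omitting lemma \cite[Lemma 3.2]{Mon15}, phrased for countably many types; \cite{CGHT} has a stronger version.

\begin{lemma}\label{lem:omit}
Let $\sigma_0,\sigma_1,\ldots$ be $\Sigma_\alpha$ formulas that are dense in $\mc{A}$. Then there is a structure $\mc{B}$ in which each $\sigma_i$ holds of all tuples.
\end{lemma}

\begin{proof}
Let $C$ be a countably infinite set of new constants. We build finite sets $\varnothing=S_0 \subseteq S_1 \subseteq \cdots$ of $\Sigma_\alpha$ sentences, each mentioning finitely many constants. Each $S_n$ will be true in $\mc{A}$ under some interpretation of the constants. The union $S$ must meet the following countably many requirements, where $\bar{c}$ ranges over tuples from $C$.
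\begin{enumerate}
\item $S$ contains each atomic sentence or its negation.
\item If $\bigvee_j \exists \bar{y}_j\, \psi_j(\bar{y}_j) \in S$, then $\psi_j(\bar{c}) \in S$ for some $j$ and $\bar{c}$.
\item If $\bigwedge_j \forall \bar{y}_j\, \psi_j(\bar{y}_j) \in S$, then $\psi_j(\bar{c}) \in S$ for all $j$ and $\bar{c}$.
\item $\sigma_i(\bar{c}) \in S$ for all $i$ and $\bar{c}$.
\end{enumerate}
We meet one instance at each stage. For (1)--(3), take an interpretation satisfying $S_n$ and add a suitable sentence that is true under it, using fresh constants to name the witnesses in (2). For (4), consider the set of values that $\bar{c}$ takes under the interpretations satisfying $S_n$. This set is nonempty and $\Sigma_\alpha$-definable in $\mc{A}$. By density it contains a tuple satisfying $\sigma_i$, so we may add $\sigma_i(\bar{c})$.

Let $\mc{B}$ be the quotient of $C$ by the equalities in $S$, with its relations read off from $S$. By (1) and the satisfiability of each $S_n$, this is well defined and satisfies the quantifier-free sentences in $S$. Induction using (2) and (3) shows that $\mc{B} \models S$. The conclusion now follows from (4).
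\end{proof}

A sufficiently generic model makes any countably many formulas simple. In the proof, $\varphi^*$ plays the role of the statement that $\varphi$ is forced, as in \cite{Rob71,Kei73}.

\begin{proposition}\label{prop:generic}
Let $T$ be a satisfiable $\Pi_{\alpha+1}$ sentence and let $\Phi$ be a countable set of $\Lomom$ formulas. Then $T$ has a model in which every formula of $\Phi$ is equivalent to a $\Sigma_\alpha$ formula.
\end{proposition}

\begin{proof}
Fix $\mc{A} \models T$. We may assume that the formulas of $\Phi$ are built from atomic formulas by $\neg$, $\bigvee$, and $\exists$, and that $\Phi$ is closed under subformulas. To each $\varphi \in \Phi$ we assign a $\Sigma_\alpha$ formula $\varphi^*$ in the same variables. Let $\varphi^*=\varphi$ if $\varphi$ is atomic, and let
\[ \Big(\bigvee_i \varphi_i\Big)^* = \bigvee_i \varphi_i^*, \qquad (\exists y\, \varphi)^* = \exists y\, \varphi^*. \]
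Let $(\neg\varphi)^*$ define in $\mc{A}$ the union of all the $\Sigma_\alpha$-definable sets on which $\varphi^*$ fails everywhere. As $\mc{A}$ is countable, countably many of these sets have the same union, so we can take $(\neg\varphi)^*$ to be $\Sigma_\alpha$.

Let $T'$ be the conjunction of $T$ with the $\Pi_\alpha$ sentences
\[ \neg \exists \bar{x}\, \big(\varphi^* \wedge (\neg\varphi)^*\big) \qquad \text{for } \neg\varphi \in \Phi. \]
This is a $\Pi_{\alpha+1}$ sentence true in $\mc{A}$. Write it as $\bigwedge_i \forall \bar{x}_i\, \tau_i$ with each $\tau_i$ in $\Sigma_\alpha$. Each $\tau_i$ is dense in $\mc{A}$, since it holds of all tuples. Each $\varphi^* \vee (\neg\varphi)^*$ is also dense, since a $\Sigma_\alpha$-definable set either contains a tuple satisfying $\varphi^*$ or is contained in the set defined by $(\neg\varphi)^*$.

Lemma \ref{lem:omit} now gives a model $\mc{B}$ of $T'$ in which each $\varphi^* \vee (\neg\varphi)^*$ holds of all tuples. So $(\neg\varphi)^*$ is equivalent to $\neg(\varphi^*)$ in $\mc{B}$. By induction, each $\varphi \in \Phi$ is equivalent to $\varphi^*$ in $\mc{B}$.
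\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Fix $\alpha \geq 1$. We first name the property that we want of our model, then verify that it bounds the Scott rank, and finally construct a model that has it.

\subsection{Definition of the Key Property}

\begin{definition}
A linear order $\mc{L}$, possibly with constants, is \emph{tame} if for each $n$ the sets
\[ \{(\bar{a},\bar{b}) \in \mc{L}^n \times \mc{L}^n : \bar{a} \leq_\alpha \bar{b}\} \quad\text{and}\quad \{(\bar{a},\bar{b}) \in \mc{L}^n \times \mc{L}^n : \bar{a} \leq_{\alpha+1} \bar{b}\} \]
are $\Sigma_\alpha$-definable in $\mc{L}$.
\end{definition}

Reversing the order changes neither these relations nor their definability, so it preserves tameness. Naming a tuple $\bar{c}$ by constants also preserves tameness, because $\bar{a} \leq_\beta \bar{b}$ holds in $(\mc{L},\bar{c})$ exactly when $\bar{c}\bar{a} \leq_\beta \bar{c}\bar{b}$ holds in $\mc{L}$.

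\subsection{Verification Stage}

In the next three lemmas, $\mc{L}$ is a tame linear order, possibly with constants. A \emph{link} is a pair $a,b$ with $a<b$ and $a \leq_{\alpha+1} b$. Note that the two ends of a link satisfy $a \equiv_\alpha b$.

The first lemma is the heart of the proof. It isolates the types of the tuples inside a link.

\begin{lemma}\label{lem:isolate}
Let $a,b$ be a link and let $\bar{u}$ be a tuple, possibly empty, from the interval $(a,b)$. There is a $\Sigma_\alpha$ formula $\rho$, true of $a\bar{u}b$, such that for all $a',\bar{u}',b'$ in $\mc{L}$,
\[ \mc{L} \models \rho(a',\bar{u}',b') \ \text{ and } \ b' \equiv_\alpha b \quad\Longrightarrow\quad a\bar{u}b \leq_\alpha a'\bar{u}'b'. \]
\end{lemma}

\begin{proof}
Let
\[ X=\{\, c\bar{v} \;:\; a\bar{u}b \leq_\alpha c\bar{v}a \,\}. \]
This set is nonempty, by the definition of $a \leq_{\alpha+1} b$. Its members lie below $a$, because $a\bar{u}$ lies below $b$. By tameness it is $\Sigma_\alpha$-definable from the parameters $a,\bar{u},b$, all of which lie in $[a,\infty)$. So Lemma \ref{lem:cut} gives a $\Sigma_\alpha$ formula $\rho$ without parameters such that
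\[ X=\{\, c\bar{v} \;:\; \mc{L} \models \rho(c,\bar{v},a) \,\}. \]
Pick $c\bar{v} \in X$. Since $\rho$ is true of $c\bar{v}a$ and $a\bar{u}b \leq_\alpha c\bar{v}a$, it is true of $a\bar{u}b$.

Now let $\theta$ be any $\Pi_\alpha$ formula true of $a\bar{u}b$. By the definition of $X$, the $\Pi_\alpha$ formula
\[ \forall x\, \forall \bar{y}\, \big( \rho(x,\bar{y},z) \to \theta(x,\bar{y},z) \big) \]
holds at $z=a$. If $b' \equiv_\alpha b$, then $b' \equiv_\alpha a$, so it also holds at $z=b'$. Hence $\rho(a',\bar{u}',b')$ implies $\theta(a',\bar{u}',b')$ for every such $\theta$, as required.
\end{proof}

Isolated types yield isomorphisms by the usual back-and-forth argument, as in \cite{Mon15}.

\begin{lemma}\label{lem:iso}
Let $a,b$ and $a',b'$ be links with $b \equiv_\alpha b'$ and $ab \leq_\alpha a'b'$. Then the intervals $(a,b)$ and $(a',b')$ are isomorphic as linear orders.
\end{lemma}

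\begin{proof}
Consider the pairs of tuples $\bar{u}$ from $(a,b)$ and $\bar{u}'$ from $(a',b')$ such that $a\bar{u}b \leq_\alpha a'\bar{u}'b'$. The pair of empty tuples is one of them, and each is a partial isomorphism. We show that they form a back-and-forth family.

Given such a pair, let $\rho'$ be the formula that Lemma \ref{lem:isolate} gives for $a'\bar{u}'b'$. Being $\Sigma_\alpha$, it is also true of $a\bar{u}b$, and therefore $a'\bar{u}'b' \leq_\alpha a\bar{u}b$. So in fact $a\bar{u}b \equiv_\alpha a'\bar{u}'b'$, and by symmetry it is enough to extend the pair in one direction.

Let $v \in (a,b)$, and let $\rho$ be the formula that Lemma \ref{lem:isolate} gives for $a\bar{u}vb$. The $\Sigma_\alpha$ statement $\exists y\, \rho(a,\bar{u},y,b)$ is true, so $\exists y\, \rho(a',\bar{u}',y,b')$ is true as well. Any witness $v'$ satisfies $a\bar{u}vb \leq_\alpha a'\bar{u}'v'b'$, and in particular lies in $(a',b')$.
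\end{proof}

\begin{lemma}\label{lem:shift}
If $a,b \in \mc{L}$ and $a \leq_{\alpha+1} b$, then some automorphism of $\mc{L}$ sends $a$ to $b$.
\end{lemma}

\begin{proof}
We may assume that $a \neq b$ and, reversing the order if necessary, that $a<b$. Let $\rho(x,y)$ be the formula that Lemma \ref{lem:isolate} gives for the link $a,b$ and the empty tuple. By tameness, there is a $\Sigma_\alpha$ formula $\pi(x,y)$ saying that $x,y$ is a link and $\rho(x,y)$ holds.

Let $E$ be the $\equiv_\alpha$-class containing $a$ and $b$. The $\Sigma_\alpha$ formula $\exists y\, \pi(x,y)$ is true of $a$, and the $\Sigma_\alpha$ formula $\exists y\, \pi(y,x)$ is true of $b$. So both are true of every element of $E$. Their witnesses are again in $E$, since the ends of a link are $\equiv_\alpha$-equivalent. Starting from $c_0=a$ and $c_1=b$, we can therefore choose elements
\[ \cdots < c_{-1} < c_0 < c_1 < c_2 < \cdots \]
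of $E$ such that $\pi(c_n,c_{n+1})$ holds for all $n \in \mathbb{Z}$. By the choice of $\rho$ we have $ab \leq_\alpha c_nc_{n+1}$. By Lemma \ref{lem:iso}, all the intervals $(c_n,c_{n+1})$ are isomorphic to $(a,b)$.

Let $f$ map each $[c_n,c_{n+1})$ isomorphically onto $[c_{n+1},c_{n+2})$ and fix all other points. The union of these intervals is convex, so $f$ is an automorphism of the order, and $f(a)=b$. The $c_n$ all satisfy the same atomic formulas, so each constant lies below all of them or above all of them. Thus $f$ fixes the constants.
\end{proof}

Because constants were allowed, we can handle tuples one entry at a time.

\begin{proposition}\label{prop:verify}
In a tame linear order $\mc{L}$, any tuples with $\bar{a} \leq_{\alpha+1} \bar{b}$ are automorphic. Consequently $\mc{L}$ has a $\Pi_{\alpha+3}$ Scott sentence.
\end{proposition}

\begin{proof}
We use induction on the length of the tuples, the case of length $0$ being trivial. Suppose that $\bar{a}a \leq_{\alpha+1} \bar{b}b$. By the induction hypothesis, there is an automorphism $g$ with $g(\bar{a})=\bar{b}$. Then $\bar{b}g(a) \leq_{\alpha+1} \bar{b}b$. Lemma \ref{lem:shift}, applied to the tame structure $(\mc{L},\bar{b})$, gives an automorphism $f$ that fixes $\bar{b}$ and sends $g(a)$ to $b$. So $f \circ g$ sends $\bar{a}a$ to $\bar{b}b$.

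It follows that the orbit of each tuple $\bar{a}$ is its cone $\{\bar{b} : \bar{a} \leq_{\alpha+1} \bar{b}\}$. This is $\Pi_{\alpha+1}$-definable, hence $\Sigma_{\alpha+2}$-definable, and Theorem \ref{thm:Mon} gives the Scott sentence.
\end{proof}

\subsection{Construction Stage}

\begin{proposition}\label{prop:construct}
Every satisfiable $\Pi_{\alpha+1}$ sentence $T$ of linear orders has a tame model.
\end{proposition}

\begin{proof}
Writing out Definition \ref{def:bf} gives $\Lomom$ formulas $\chi^n_\beta$ that define $\leq_\beta$ on $n$-tuples in all linear orders at once. Namely, $\chi^n_0(\bar{x},\bar{y})$ says that $\bar{x}$ and $\bar{y}$ are ordered in the same way, and for $\beta>0$,
\[ \chi^n_\beta(\bar{x},\bar{y}) \;=\; \bigwedge_{\gamma<\beta}\ \bigwedge_{m<\omega} \forall v_1 \cdots v_m\, \exists u_1 \cdots u_m\ \chi^{n+m}_\gamma(\bar{y}\bar{v},\bar{x}\bar{u}). \]
Apply Proposition \ref{prop:generic} to $T$ and $\Phi=\{\chi^n_\alpha,\chi^n_{\alpha+1} : n<\omega\}$.
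\end{proof}

Propositions \ref{prop:construct} and \ref{prop:verify} together prove Theorem \ref{thm:main}. If one admits only infinite structures, it suffices to add to $T$ the $\Pi_2$ sentence saying that there are infinitely many elements.

\section{$\E_\alpha$ and $\A_\alpha$ formulas}\label{sec:E}

Gonzalez and Harrison-Trainor deduce Theorem \ref{thm:GHT} from a statement about the following hierarchy, which they developed with Chen \cite{CGHT}. Let $\vwE_0=\vwA_0$ be the class of finitary quantifier-free formulas. For $\alpha \geq 1$:
\begin{itemize}
\item $\E_\alpha$ is generated from $\bigcup_{\beta<\alpha}\vwA_\beta$ by $\exists$ and $\bigvee$;
\item $\A_\alpha$ is generated from $\bigcup_{\beta<\alpha}\vwE_\beta$ by $\forall$ and $\bigwedge$;
\item $\vwE_\alpha$ and $\vwA_\alpha$ are generated from $\E_\alpha$ and $\A_\alpha$, respectively, by $\bigwedge$ and $\bigvee$.
\end{itemize}
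Each class is closed under subformulas, and negation exchanges $\E_\alpha$ with $\A_\alpha$ up to equivalence. We recover their statement from Theorem \ref{thm:main} by means of the next lemma. The first paragraph of its proof is close to the result of \cite{CGHT} that $\E_\alpha$-definable orbits are $\Sigma_\alpha$-definable.

\begin{lemma}
Let $\alpha \geq 1$. Every satisfiable $\E_\alpha$ sentence $T$ is implied by a satisfiable $\Pi_{\alpha+1}$ sentence.
\end{lemma}

\begin{proof}
Fix $\mc{A} \models T$. We show by induction on $\beta \geq 1$ that in $\mc{A}$ each $\E_\beta$ formula is equivalent to a $\Sigma_\beta$ formula, and hence each $\A_\beta$ formula to a $\Pi_\beta$ formula. It is enough to treat an $\vwA_\gamma$ formula with $1 \leq \gamma<\beta$. By the induction hypothesis, the set it defines is built from $\Pi_\gamma$-definable sets by unions and intersections, so it is closed upward under $\leq_\gamma$. It is therefore a countable union of $\Pi_\gamma$-definable cones, and so is $\Sigma_\beta$-definable.

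For each subformula $\varphi$ of $T$, we can thus choose a $\Sigma_\alpha$ formula $\varphi^\circ$ equivalent to it in $\mc{A}$, taking $\varphi^\circ=\varphi$ when $\varphi$ is finitary and quantifier-free. Let $S$ be the conjunction of $T^\circ$ with the universal closures of the implications
\begin{align*}
\Big(\bigwedge_i \varphi_i\Big)^\circ &\to \varphi_j^\circ \ \text{ for each } j, & (\forall y\, \varphi)^\circ &\to \varphi^\circ, \\
\Big(\bigvee_i \varphi_i\Big)^\circ &\to \bigvee_i \varphi_i^\circ, & (\exists y\, \varphi)^\circ &\to \exists y\, \varphi^\circ,
\end{align*}
taken over all subformulas of $T$ of the forms shown on the left. These are implications between $\Sigma_\alpha$ formulas, so $S$ is $\Pi_{\alpha+1}$, and it is true in $\mc{A}$. By induction on $\varphi$, in every model of $S$ the formula $\varphi^\circ$ implies $\varphi$. In particular, $S$ implies $T$.
\end{proof}

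Applying Theorem \ref{thm:main} to this $\Pi_{\alpha+1}$ sentence gives the full result of Gonzalez and Harrison-Trainor.

\begin{corollary}[{\cite[Theorem 5.2]{GHT}}]\label{cor:E}
Every satisfiable $\E_\alpha$ sentence of linear orders has a model with a $\Pi_{\alpha+3}$ Scott sentence, and so of Scott rank at most $\alpha+2$.
\end{corollary}

\begin{thebibliography}{GHTM26}

\bibitem[AK00]{AK00}
C.~J. Ash and J.~F. Knight, \emph{Computable structures and the hyperarithmetical hierarchy}, North-Holland, 2000.

\bibitem[CGHT25]{CGHT}
R.~Chen, D.~Gonzalez, and M.~Harrison-Trainor, \emph{Optimal syntactic definitions of back-and-forth types}, arXiv:2505.00893, 2025.

\bibitem[GHT24]{GHT}
D.~Gonzalez and M.~Harrison-Trainor, \emph{Scott spectral gaps are bounded for linear orderings}, arXiv:2411.12084, 2024.

\bibitem[GHTH]{GHTH}
D.~Gonzalez, M.~Harrison-Trainor, and M.-C. Ho, \emph{Scott analysis, linear orders and almost periodic functions}. The lower bound is Corollary 6.11, as quoted in \cite[Section 6.1]{GHT}.

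\bibitem[GHTM26]{GHTM}
D.~Gonzalez, M.~Harrison-Trainor, and A.~Montalb\'an, \emph{Boolean algebras are faithfully Borel complete}, arXiv:2612.00354, 2026.

\bibitem[HT18]{HT18}
M.~Harrison-Trainor, \emph{Scott ranks of models of a theory}, Adv. Math. \textbf{330} (2018), 109--147.

\bibitem[HTK26]{HTK}
M.~Harrison-Trainor and J.~T. Kim, \emph{Scott spectral gaps for trees are bounded}, arXiv:2602.07166, 2026.

\bibitem[Kar65]{Kar65}
C.~R. Karp, \emph{Finite-quantifier equivalence}, in: The Theory of Models, North-Holland, 1965, 407--412.

\bibitem[Kei73]{Kei73}
H.~J. Keisler, \emph{Forcing and the omitting types theorem}, in: Studies in Model Theory, Math. Assoc. Amer., 1973, 96--133.

\bibitem[Mon15]{Mon15}
A.~Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5427--5436.

\bibitem[Rob71]{Rob71}
A.~Robinson, \emph{Forcing in model theory}, in: Symposia Mathematica, Vol.~V, Academic Press, 1971, 69--82.

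\bibitem[Sco65]{Sco65}
D.~Scott, \emph{Logic with denumerably long formulas and finite strings of quantifiers}, in: The Theory of Models, North-Holland, 1965, 329--341.

\end{thebibliography}

\end{document}
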